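\documentclass{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\up}{\underline{p}}
\newcommand{\nonreg}{\mathcal{P}_\Delta^\circ}
\newcommand{\tc}{\hat{t}_c}

\title{A short proof of the critical time asymptotics of the\\
almost 2-regular random degree constrained process}
\author{Claude}
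\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The random degree constrained process (RDCP) scans the edges of the complete graph in random order and keeps an edge whenever both of its endpoints are still below their prescribed degree bounds. R\'ath and Sz\H{o}ke~\cite{RS} determined the asymptotics of the time at which its giant component appears, in the limit where the proportion of vertices with degree bound~$2$ tends to one.

We give a short proof of their theorem, in both discrete and continuous time. Like them, we start from the spectral characterization of the critical time due to R\'ath, Sz\H{o}ke and Warnke~\cite{RSW}, but we replace their perturbative analysis by a single Wronskian computation. It shows, for any bounded distribution of constraints, that the degrees at the critical time satisfy the Molloy--Reed equation up to an explicit factor. This factor tends to one in the almost $2$-regular limit.

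\vspace{0.5em}
\noindent
\textbf{Keywords:} random degree constrained process; critical time; Molloy--Reed criterion; Wronskian

\noindent
\textbf{AMS MSC 2020:} 05C80; 82B26; 34C10
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Degrees and the giant component.} In the configuration model, the degrees alone decide whether there is a giant component. By the criterion of Molloy and Reed~\cite{MR}, the borderline case is $\ev[Y(Y-2)]=0$, where $Y$ is the degree of a typical vertex. The only negative contribution to this expectation comes from $Y=1$, so the equation can be written as a balance between leaves and branching vertices:
\begin{equation}\label{eq:MR}
\pr(Y=1)=\ev\big[Y(Y-2)^+\big].
\end{equation}

\smallskip

\textbf{Phase transition of the RDCP.} The random degree constrained process of Ruci\'nski and Wormald~\cite{RW92} builds a graph with bounded degrees greedily. Molloy, Surya and Warnke~\cite{MSW} showed that its output is far from uniform given the degrees when these are not nearly regular, so one cannot simply apply~\eqref{eq:MR} to it. Warnke and Wormald~\cite{WW} proved that the RDCP has a critical time. R\'ath, Sz\H{o}ke and Warnke~\cite{RSW} showed that its local limit is a multi-type branching process, whose branching operator has principal eigenvalue~$1$ at that time.

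\smallskip

\textbf{The almost $2$-regular case.} Suppose that all but a fraction $\varepsilon$ of the constraints equal~$2$. R\'ath and Sz\H{o}ke~\cite{RS} found the asymptotics of the critical time as $\varepsilon\to0$, and noticed that it agrees with the Molloy--Reed prediction. Theirs is the only earlier proof that we know of. It expands the clock of the process, the kernel of the operator and the eigenfunction to first order in~$\varepsilon$, controls the errors up to times of order $1/\varepsilon$ by barrier arguments and stochastic domination, and builds two test functions for a Perron--Frobenius comparison.

\smallskip

\textbf{Our approach.} We keep the distribution of the constraints fixed and expand nothing. It is observed in~\cite{RS} that in the exactly $2$-regular case the principal eigenfunction is the clock~$\lambda$ of the process (see~\eqref{eq:lambda}). For general constraints we compare the eigenfunction with the clock of the \emph{same} process, by differentiating their Wronskian as in Sturm's classical comparison argument (see e.g.\ \cite[Chapter~XI]{Ha}). The derivative has a fixed sign, and this leads directly to an approximate form of~\eqref{eq:MR} at the critical time (Lemma~\ref{lem:key}). The theorem then follows by estimating two elementary integrals.

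\smallskip

\textbf{Structure of the rest of Section~\ref{sec:intro}.} Section~\ref{subsec:rdcp} defines the model. Sections~\ref{subsec:disc} and~\ref{subsec:cont} state the result of~\cite{RS} in its two forms. Section~\ref{subsec:lit} mentions related work, and Section~\ref{subsec:structure} is a guide to the proof.

\subsection{The random degree constrained process and its critical time}\label{subsec:rdcp}

\begin{notation}[Degree constraint distributions]
Fix an integer $\Delta\ge3$. Let $\nonreg$ be the set of probability distributions $\up=(p_k)_{k=2}^\Delta$ on $\{2,\dots,\Delta\}$ with $p_2<1$. Given $\up\in\nonreg$, let $D$ have distribution~$\up$ and put
\begin{equation}\label{eq:eta}
\eta:=\ev[D(D-2)]=\sum_{k=3}^\Delta k(k-2)p_k,
\qquad\text{so that}\qquad 1-p_2\le\eta\le\Delta^2(1-p_2).
\end{equation}
\end{notation}

\begin{definition}[Discrete-time RDCP]
Give the vertices of $K_n$ independent degree constraints with distribution~$\up$, and call a vertex \emph{unsaturated} while its degree is below its constraint. Start with no edges. In each step, join a uniformly chosen pair of non-adjacent unsaturated vertices. The graph stays unchanged once no such pair is left.
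\end{definition}

By \cite[Theorem~1.6]{WW} there is a \emph{critical time} $t_c=t_c(\up)$ with the following property. For fixed~$s$, the largest component after $\lfloor sn\rfloor$ steps has, with high probability, $\mathcal{O}(\ln n)$ vertices if $s<t_c$ and $\Theta(n)$ vertices if $s>t_c$.

\subsection{Almost 2-regular RDCP}\label{subsec:disc}

The following is the main theorem of~\cite{RS}.

\begin{theorem}[Critical time asymptotics in discrete time, \cite{RS}]\label{thm:disc}
If $\up^m\in\nonreg$ and $p_2^m\to1$ as $m\to\infty$, then
\begin{equation}\label{eq:disc}
\lim_{m\to\infty}\frac{1-t_c(\up^m)}{\sum_{k=3}^\Delta(k^2-3k+2)p^m_k}=\frac12 .
\end{equation}
\end{theorem}

\subsection{Continuous-time RDCP}\label{subsec:cont}

\begin{definition}[Continuous-time RDCP, \cite{RSW}]
Choose the constraints as before, and give the edges of $K_n$ independent exponential activation times with mean~$n$. An edge is inserted at its activation time if both of its endpoints are unsaturated just before that time, and is discarded otherwise.
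\end{definition}

This process is a time change of the discrete one. It has a critical time $\tc=\tc(\up)$ in the same sense as above, see \cite[Proposition~1.20]{RSW}.

\begin{theorem}[Critical time asymptotics in continuous time, \cite{RS}]\label{thm:cont}
If $\up^m\in\nonreg$ and $p_2^m\to1$ as $m\to\infty$, then
\begin{equation}\label{eq:cont}
\lim_{m\to\infty}\tc(\up^m)\cdot\sum_{k=3}^\Delta k(k-2)p^m_k=1 .
\end{equation}
\end{theorem}

\subsection{Further related literature}\label{subsec:lit}

\textbf{Random $d$-process.} Harangi and M\'arton~\cite{HM} recently proved that if all constraints equal $d\ge31$, then the final graph is not contiguous to the uniform $d$-regular graph. They use $\lambda(t)$ as the time coordinate, as we do. The same substitution occurs in several computations of~\cite{RS}.

\smallskip

\textbf{Other asymptotic regimes and models.} The critical time for large degree constraints is determined asymptotically in~\cite{RSW}. The components of the almost $2$-regular configuration model are studied by Federico~\cite{F23}.

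\subsection{Structure of the rest of this paper}\label{subsec:structure}

In Section~\ref{subsec:times} we state the two facts that we take from~\cite{RSW}, and express both critical times through one number~$L$. In Section~\ref{subsec:asymp} we state the key Lemma~\ref{lem:key} and deduce Theorems~\ref{thm:disc} and~\ref{thm:cont} from it. The lemma is proved in Section~\ref{subsec:wronskian}. No result of~\cite{RS} is used.

\section{Asymptotic behavior of the critical time}

We omit the dependence on $\up$ from the notation, write $a\wedge b=\min\{a,b\}$, and denote by $\ev[X;A]$ the expectation of $X$ times the indicator of the event~$A$.

\subsection{Connection between the two critical times}\label{subsec:times}

\begin{notation}[Poisson probabilities]
For $x\ge0$, let $N_x$ be a Poisson variable with mean~$x$, independent of~$D$, and let $\pi_j(x):=\pr(N_x=j)=\ee^{-x}x^j/j!$. Put
\begin{equation}\label{eq:QIh}
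Q(x):=\pr(N_x\le D-1),\qquad I(x):=\pr(N_x\le D-2),\qquad h(x):=\sum_{k=2}^\Delta p_k\pi_{k-2}(x).
\end{equation}
\end{notation}

We have $Q(0)=I(0)=1$. Since $\frac{\mathrm{d}}{\mathrm{d}x}\pr(N_x>j)=\pi_j(x)$ and $\int_0^\infty\pi_j(x)\dd x=1$, we also have
\begin{equation}\label{eq:basic}
Q'(x)=-\sum_{k=2}^\Delta p_k\pi_{k-1}(x),\qquad I(x)=\int_x^\infty h(y)\dd y,\qquad \int_0^\infty Q(x)\dd x=\ev(D).
\end{equation}
Moreover, $Q(x)=\pr(N_x\le1)+\pr(2\le N_x<D)$, and the last term is at most $\pr(D\ge3)\,\pr(N_x<\Delta)\le\eta(1+x)^{\Delta}\ee^{-x}$. Hence
\begin{equation}\label{eq:Qbounds}
1\le\frac{Q(x)}{(1+x)\ee^{-x}}\le1+\eta(1+x)^{\Delta-1},\qquad x\ge0.
\end{equation}

The functions $\lambda$ and $H$ of~\cite{RSW} are given, in this notation, by
\begin{equation}\label{eq:lambda}
\lambda'(t)=Q(\lambda(t)),\qquad\lambda(0)=0,\qquad H(t):=\lambda'(t)\,h(\lambda(t)).
\end{equation}
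Thus $\lambda$ is the increasing bijection of $[0,\infty)$ with inverse $x\mapsto\int_0^x\mathrm{d}y/Q(y)$, and $H$ is a probability density. The next proposition is our only input on the RDCP. Both of its parts hold for general~$\up$, and both are also the starting point of~\cite{RS}.

\begin{proposition}[Time change and spectral characterization, \cite{RSW}]\label{prop:RSW}
Let $\up\in\nonreg$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The two critical times are related by $t_c=\frac12\int_0^{\tc}\lambda'(s)^2\dd s$.
\item There is a non-negative, non-zero function $w\in L^2(\mathbb{R}_+,H)$ such that
\begin{equation}\label{eq:eigen}
w(t)=\int_0^\infty H(s)\,w(s)\,(\tc\wedge t\wedge s)\dd s,\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{proposition}

For part~(a), see \cite[Proposition~1.20, Lemma~4.10, Claim~4.12]{RSW}. Part~(b) is a rewriting of \cite[Theorem~1.45, Claim~4.4, Lemma~4.15]{RSW}. With $f:=-\lambda''$, those results say that the branching operator
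\[
(Bv)(t)=\frac{H(t)}{f(t)}\int_0^\infty f(s)\,v(s)\,(\tc\wedge t\wedge s)\dd s
\]
has a positive eigenfunction $v\in L^2(\mathbb{R}_+,f^2/H)$ with eigenvalue~$1$. As in~\cite{RS}, we set $w:=fv/H$.

\begin{definition}[Critical value of the clock]
Let $L:=\lambda(\tc)$, with the convention $\lambda(\infty)=\infty$.
\end{definition}

Note that $L>0$, since otherwise~\eqref{eq:eigen} would force $w\equiv0$. Substituting $x=\lambda(s)$, and using Proposition~\ref{prop:RSW}(a) and~\eqref{eq:basic}, we get
\begin{equation}\label{eq:times}
\tc=\int_0^L\frac{\mathrm{d}x}{Q(x)},\qquad\qquad \ev(D)-2t_c=\int_L^\infty Q(x)\dd x .
\end{equation}

\subsection{Asymptotics from an approximate Molloy--Reed criterion}\label{subsec:asymp}

By~\eqref{eq:times}, it remains to locate~$L$. The next lemma does so without any assumption that $p_2$ is close to~$1$.

\begin{lemma}[Approximate Molloy--Reed criterion]\label{lem:key}
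For every $\up\in\nonreg$ we have $L<\infty$, and $Y:=D\wedge N_L$ satisfies
\begin{equation}\label{eq:key}
\ev\big[Y(Y-2)^+\big]\;\le\;L\ee^{-L}\;\le\;\Big(1+\frac1L\Big)\,\ev\big[Y(Y-2)^+\big].
\end{equation}
\end{lemma}

\begin{remark}[Probabilistic meaning of~\eqref{eq:key}]
In the local limit, the edges offered to the root by unsaturated vertices arrive as a Poisson process with intensity $\lambda'(t)$, and the root accepts the first $D$ of them (see~\cite{RSW}, or \cite[Section~2.2]{HM} for constant~$D$). So $Y$ is the degree of a typical vertex at the critical time. Since $\pr(Y=1)=L\ee^{-L}$, the lemma says that~\eqref{eq:MR} holds up to the factor $1+1/L$. The proofs do not use this interpretation.
\end{remark}

We prove Lemma~\ref{lem:key} in Section~\ref{subsec:wronskian}. First we show that it gives both theorems.

\begin{proof}[Proof of Theorems~\ref{thm:disc} and~\ref{thm:cont}]
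Take $\up=\up^m$ and let $m\to\infty$, so that $\eta\to0$ by~\eqref{eq:eta}. We write $a\sim b$ if $a/b\to1$. Implicit constants depend only on~$\Delta$.

The variable $Y(Y-2)^+$ is at most $D(D-2)$. It equals $D(D-2)$ if $N_L\ge\Delta$, and it vanishes if $N_L\le1$. By independence and $\pr(N_L\ge2)\le\ev[N_L(N_L-1)]=L^2$,
\begin{equation}\label{eq:Ybounds}
\eta\,\pr(N_L\ge\Delta)\le\ev\big[Y(Y-2)^+\big]\le\eta\,(1\wedge L^2).
\end{equation}
The upper bounds in~\eqref{eq:key} and~\eqref{eq:Ybounds} give $(1+L)\ee^L\ge1/\eta$, so $L\to\infty$. Hence $\pr(N_L\ge\Delta)\to1$, and now~\eqref{eq:key} and~\eqref{eq:Ybounds} give
\begin{equation}\label{eq:L}
L\ee^{-L}\sim\eta,\qquad\text{and therefore}\qquad\eta(1+L)^\Delta\to0 .
\end{equation}

By~\eqref{eq:Qbounds} and~\eqref{eq:L}, we have $Q(x)\sim(1+x)\ee^{-x}$ uniformly on $[0,L]$. Using l'H\^opital's rule in the second step, we obtain Theorem~\ref{thm:cont}:
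\[
\tc\stackrel{\eqref{eq:times}}{\sim}\int_0^L\frac{\ee^x}{1+x}\dd x\sim\frac{\ee^L}{L}\stackrel{\eqref{eq:L}}{\sim}\frac1\eta .
\]
Integrating the bounds on $Q$ over $[L,\infty)$ instead, we find
\begin{equation}\label{eq:tail}
\ev(D)-2t_c\stackrel{\eqref{eq:times},\,\eqref{eq:Qbounds}}{=}(L+2)\ee^{-L}+\mathcal{O}\big(\eta L^{\Delta}\ee^{-L}\big)\stackrel{\eqref{eq:L}}{=}\eta+o(\eta).
\end{equation}
Thus $2(1-t_c)=2-\ev(D)+\eta+o(\eta)=\ev[D^2-3D+2]+o(\eta)$. Since $\ev[D^2-3D+2]=\ev[(D-1)(D-2)]\ge\eta/2$, Theorem~\ref{thm:disc} follows.
\end{proof}

\begin{remark}[Distance from the configuration model]
The same estimates show how closely $t_c$ agrees with the threshold $t_c^*:=(\ev D)^2/(2\,\ev[D(D-1)])$ of the percolated configuration model, with which it is compared in~\cite{RS}. By~\eqref{eq:key} and~\eqref{eq:Ybounds}, we have $1-o(1/L)\le L\ee^{-L}/\eta\le1+1/L$. The first equality in~\eqref{eq:tail} gives $\ev(D)-2t_c=(1+2/L+o(1/L))L\ee^{-L}$, whereas $\ev(D)-2t_c^*=\eta+\mathcal{O}(\eta^2)$. As $L\sim\ln(1/\eta)$, we obtain
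\[
(1-o(1))\frac{\eta}{\ln(1/\eta)}\le t_c^*-t_c\le\Big(\frac32+o(1)\Big)\frac{\eta}{\ln(1/\eta)} .
\]
\end{remark}

\subsection{Wronskian of the principal eigenfunction}\label{subsec:wronskian}

In this section we prove Lemma~\ref{lem:key}. Fix $\up\in\nonreg$. We split the Molloy--Reed expectation according to whether $N_x$ exceeds~$D$, and define
\begin{equation}\label{eq:Mb}
M(x):=\ev\big[D(D-2);\,N_x>D\big],\qquad b(x):=\ev\big[N_x(2-N_x);\,N_x\le D\big].
\end{equation}
The function $M$ increases from $M(0)=0$ to the limit $\eta>0$. It will appear in the derivative of the Wronskian, while $b$ will appear in its boundary value.

\begin{claim}[Properties of $M$ and $b$]\label{cl:Mb}
For $x\ge0$ we have
\begin{equation}\label{eq:Mbprop}
\mathrm{(a)}\quad M'(x)=x^2h(x)+xQ'(x),\qquad\qquad
\mathrm{(b)}\quad b(x)=xQ(x)-x^2I(x)\le x\ee^{-x}.
\end{equation}
Moreover, $\ee^xM(x)/x^3$ is increasing on $(0,\infty)$.
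\end{claim}

\begin{proof}
We use the identities $x\pi_{k-1}(x)=k\pi_k(x)$ and $x^2\pi_{k-2}(x)=k(k-1)\pi_k(x)$. By~\eqref{eq:QIh} and~\eqref{eq:basic}, they show that both sides of~(a) equal $\sum_kk(k-2)p_k\pi_k(x)$. They also give $xQ(x)=\ev[N_x;N_x\le D]$ and $x^2I(x)=\ev[N_x(N_x-1);N_x\le D]$, which proves the equality in~(b). The inequality holds because only $N_x=1$ contributes positively to $b(x)$. Finally,
\[
\frac{\ee^xM(x)}{x^3}=\sum_{k=3}^\Delta k(k-2)p_k\sum_{j>k}\frac{x^{j-3}}{j!}
\]
is a power series with non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{The eigenfunction in the variable $x=\lambda(t)$.} Let $w$ be as in Proposition~\ref{prop:RSW}(b). By Cauchy--Schwarz, $Hw$ is integrable, and we scale $w$ so that $\int_0^\infty H(s)w(s)\dd s=1$. By Fubini's theorem, \eqref{eq:eigen} says that $w(t)=\int_0^{t\wedge\tc}\int_u^\infty H(s)w(s)\dd s\dd u$. For $W:=w\circ\lambda^{-1}$, this becomes, by~\eqref{eq:lambda},
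\begin{equation}\label{eq:W}
W(x)=\int_0^{x\wedge L}\frac{U(y)}{Q(y)}\dd y,\qquad\text{where}\quad U(x):=\int_x^\infty h(y)W(y)\dd y,\quad U(0)=1 .
\end{equation}
So $W$ is continuous, non-decreasing, positive on $(0,\infty)$ and constant on $[L,\infty)$, with $W(0)=0$ and $W'(0)=1$. On $(0,L)$ we have $QW'=U$ and $U'=-hW$.

We compare $W$ with the function $x$ through their ratio and their (weighted) Wronskian,
\[
\phi(x):=\frac{W(x)}{x},\qquad\qquad V(x):=Q(x)W(x)-xU(x).
\]
Setting $\phi(0):=1$ makes $\phi$ continuous and positive on $[0,\infty)$. The monotonicity of $W$ and~\eqref{eq:basic} give $U(x)\ge I(x)W(x)$, with equality for $x\ge L$. Therefore, by~\eqref{eq:Mbprop}(b),
\begin{equation}\label{eq:boundary}
V(x)\le b(x)\phi(x)\quad\text{for all }x\ge0,\qquad\text{with equality at $x=L$ if $L<\infty$.}
\end{equation}

\emph{Lower bound on $b(L)$.} On $(0,L)$, differentiation gives
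\begin{equation}\label{eq:wronskian}
V'=(Q'+xh)\,W\stackrel{\eqref{eq:Mbprop}\mathrm{(a)}}{=}M'\phi,
\qquad\qquad
\phi'=\frac{xW'-W}{x^2}=-\frac{V}{x^2Q}.
\end{equation}
Since $V(0)=0$ and $M'\ge0$, we have $V(x)=\int_0^xM'(y)\phi(y)\dd y\ge0$. Hence $\phi$ is non-increasing on $[0,L)$, and inserting $\phi(x)\le\phi(y)\le1$ into the same integral yields
\begin{equation}\label{eq:squeeze}
M(x)\phi(x)\le V(x)\le M(x),\qquad 0\le x<L .
\end{equation}
By~\eqref{eq:boundary} and~\eqref{eq:squeeze}, we have $M(x)\le b(x)\le x\ee^{-x}$ on $[0,L)$. This forces $L<\infty$, because $M(x)\to\eta>0$ as $x\to\infty$. By continuity, \eqref{eq:squeeze} also holds at $x=L$, and $M(L)\le b(L)$.

\emph{Upper bound on $b(L)$.} Using $Q(x)\ge x\ee^{-x}$ from~\eqref{eq:Qbounds}, and then the monotonicity in Claim~\ref{cl:Mb}, we get
\begin{equation}\label{eq:phi}
0\le1-\phi(L)\stackrel{\eqref{eq:wronskian}}{=}\int_0^L\frac{V(x)}{x^2Q(x)}\dd x
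\stackrel{\eqref{eq:squeeze}}{\le}\int_0^L\frac{\ee^xM(x)}{x^3}\dd x\le\frac{\ee^LM(L)}{L^2}.
\end{equation}
Consequently,
\[
b(L)-M(L)\stackrel{\eqref{eq:squeeze}}{\le}b(L)-V(L)\stackrel{\eqref{eq:boundary}}{=}b(L)\big(1-\phi(L)\big)
\stackrel{\eqref{eq:Mbprop}\mathrm{(b)},\,\eqref{eq:phi}}{\le}L\ee^{-L}\cdot\frac{\ee^LM(L)}{L^2}=\frac{M(L)}{L}.
\]

\emph{Conclusion.} We have shown that $M(L)\le b(L)\le(1+1/L)M(L)$. These inequalities remain true if $M(L)$ and $b(L)$ are both increased by $c:=\ev[N_L(N_L-2);\,3\le N_L\le D]\ge0$. By~\eqref{eq:Mb}, we have $M(L)+c=\ev[Y(Y-2)^+]$ and $b(L)+c=\pr(N_L=1)=L\ee^{-L}$. This proves~\eqref{eq:key}, and with it Theorems~\ref{thm:disc} and~\ref{thm:cont}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{F23} L.~Federico. Almost-2-regular random graphs. \emph{Australasian Journal of Combinatorics}, 86(1):76--96, 2023.

\bibitem{HM} V.~Harangi and K.~M\'arton. An excess of cycles in the random $d$-process. arXiv:2612.10804, 2026.

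\bibitem{Ha} P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, New York, 1964.

\bibitem{MR} M.~Molloy and B.~Reed. A critical point for random graphs with a given degree sequence. \emph{Random Structures \& Algorithms}, 6:161--180, 1995.

\bibitem{MSW} M.~Molloy, E.~Surya and L.~Warnke. The degree-restricted random process is far from uniform. arXiv:2211.00835, 2022.

\bibitem{RS} B.~R\'ath and M.~Sz\H{o}ke. Critical time of the almost 2-regular random degree constrained process. arXiv:2601.10249, 2026.

\bibitem{RSW} B.~R\'ath, M.~Sz\H{o}ke and L.~Warnke. Local limit of the random degree constrained process. arXiv:2409.11747. Statement numbers are those of the version cited in~\cite{RS}.

\bibitem{RW92} A.~Ruci\'nski and N.~C. Wormald. Random graph processes with degree restrictions. \emph{Combinatorics, Probability and Computing}, 1(2):169--180, 1992.

\bibitem{WW} L.~Warnke and N.~Wormald. Phase transition in evolving random graphs with bounded degrees. Manuscript, 2022. \url{https://math.ucsd.edu/~lwarnke/dprocess_PT_draft.pdf}.

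\end{thebibliography}

\end{document}
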